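\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1\,|\,#2\rangle}
\newcommand{\Pf}{\mathrm{Pf}}
\allowdisplaybreaks

\title{The Skew-Christoffel Transformation as Summation by Parts\\ and Associated Discrete Lax Pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Miki, Goda and Tsujimoto on the discrete spectral transformation of skew orthogonal polynomials. After a normalization at the point of the transformation, the new even polynomials are partial sums and the new odd polynomials are differences, and the theorem reduces to a telescoping sum of Kronecker deltas. The associated Lax pair in $2+1$ dimension and its $2\times2$ matrix form are then obtained from a single vanishing criterion, without Pfaffian identities.
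\end{abstract}

\noindent\emph{Key words:} skew orthogonal polynomials; Christoffel transformation; discrete integrable systems

\noindent\emph{Mathematics Subject Classification:} 42C05; 37K60; 15B52

\section{Introduction}

Spectral transformations link orthogonal polynomials (OPs) with discrete integrable systems, the basic example being the Christoffel transformation and the discrete time Toda equation \cite{Chihara,SZ}. Skew orthogonal polynomials (SOPs) arose in random matrix theory \cite{Dyson}, and their continuous deformations are governed by the Pfaff lattice \cite{AHM}. Their discrete spectral transformation, called the skew-Christoffel transformation, was found by Miki, Goda and Tsujimoto \cite[Theorem~1]{MGT}, who built on it discrete integrable systems in $1+1$ and $2+1$ dimension.

The proof in \cite{MGT} substitutes the formulas into the even--odd pairing and leaves the other two pairings to similar calculations. The $(2+1)$-dimensional Lax pairs are derived there from bordered Pfaffian expressions and two quadratic Pfaffian identities. Later, Li and Yu \cite{LY} obtained a local form of the transformation at the origin, also from Pfaffian identities. Akemann, Ebke and Parra \cite[Theorem~5.1]{AEP} gave a version for planar weights in terms of the polynomial kernel.

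In this paper, we observe that the transformation is summation by parts. Our proof starts from the same skew orthogonality as the calculation in \cite{MGT}, but one change of basis removes the calculation. Two of the three pairings vanish on sight, and the third is a sum of Kronecker deltas. No reproducing property, existence theorem or Pfaffian is used. The Lax pairs then follow by a uniqueness argument of the kind that is classical for OPs \cite{Chihara}. The transformation, the Lax pairs and the nonlinear systems are all due to \cite{MGT}. Our contribution is the proofs, together with the correction of a few misprints.

The plan is the following. In Section~\ref{s2}, we prove the main theorem. In Section~\ref{s3}, we deduce the Lax pair in $2+1$ dimension, and in Section~\ref{s4} its $2\times2$ matrix form. Section~\ref{s5} contains some final comments.

\section{Skew orthogonal polynomials}\label{s2}

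We first recall the case of OPs. Write $z_\lambda=z-\lambda$. The Christoffel transform $p_n^*$ of monic OPs $p_n$ is given by \cite{Chihara}
\[
z_\lambda p_n^*(z)=p_{n+1}(\lambda)\left(\frac{p_{n+1}(z)}{p_{n+1}(\lambda)}-\frac{p_n(z)}{p_n(\lambda)}\right).
\]
Thus one normalizes the polynomials to equal $1$ at $\lambda$ and takes differences. We shall do the same with the even SOPs.

\begin{definition}
A \emph{skew-inner product} $\ip{\cdot}{\cdot}$ is a skew-symmetric bilinear form on $\mathbb C[z]$; a real form is extended bilinearly. Monic polynomials $q_n$ with $\deg q_n=n$ are \emph{SOPs} for it if, for all $m,n\ge0$,
\begin{equation}\label{sop}
\ip{q_{2m}}{q_{2n}}=\ip{q_{2m+1}}{q_{2n+1}}=0,\qquad
\ip{q_{2m}}{q_{2n+1}}=r_n\delta_{mn},\qquad r_n\neq0 .
\end{equation}
\end{definition}

These relations are unchanged when a multiple of $q_{2n}$ is added to $q_{2n+1}$. We now state and prove the main theorem.

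\begin{theorem}[{\cite[Theorem~1]{MGT}}]\label{main}
Let $\{q_n\}$ be SOPs for $\ip{\cdot}{\cdot}$, let $\lambda\in\mathbb C$ satisfy $q_{2n}(\lambda)\ne0$ for all $n$, and let $\alpha_n$ be arbitrary constants. Then
\begin{align}
q_{2n}^*(z)&=\frac1{z-\lambda}\sum_{k=0}^n\frac{r_n}{r_k}\,
\frac{q_{2k+1}(z)q_{2k}(\lambda)-q_{2k+1}(\lambda)q_{2k}(z)}{q_{2n}(\lambda)},\label{even}\\
q_{2n+1}^*(z)&=\frac1{z-\lambda}\left(q_{2n+2}(z)-\frac{q_{2n+2}(\lambda)}{q_{2n}(\lambda)}q_{2n}(z)\right)+\alpha_nq_{2n}^*(z)\label{odd}
\end{align}
are SOPs for $\ip{f}{g}^*=\ip{z_\lambda f}{z_\lambda g}$, with
\begin{equation}\label{norm}
r_n^*=r_n\,\frac{q_{2n+2}(\lambda)}{q_{2n}(\lambda)}.
\end{equation}
\end{theorem}

\begin{proof}
We may take $\alpha_n=0$. Replace each pair $q_{2k},q_{2k+1}$ by
\[
e_k=\frac{q_{2k}}{q_{2k}(\lambda)},\qquad
f_k=\frac{q_{2k}(\lambda)\,q_{2k+1}-q_{2k+1}(\lambda)\,q_{2k}}{r_k}.
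\]
Then $e_k(\lambda)=1$ and $f_k(\lambda)=0$. The substitution has determinant $1/r_k$, so \eqref{sop} becomes $\ip{e_j}{e_k}=\ip{f_j}{f_k}=0$ and $\ip{e_j}{f_k}=\delta_{jk}$. The definitions \eqref{even} and \eqref{odd} read
\begin{equation}\label{sbp}
z_\lambda q_{2n}^*=\frac{r_n}{q_{2n}(\lambda)}\,(f_0+\dots+f_n),\qquad
z_\lambda q_{2n+1}^*=q_{2n+2}(\lambda)\,(e_{n+1}-e_n).
\end{equation}
The right-hand sides are monic and vanish at $\lambda$, so $q_n^*$ is a monic polynomial of degree $n$. The even--even pairings involve only $f$'s and the odd--odd pairings only $e$'s, so both are zero. Finally,
\[
\ip{f_0+\dots+f_m}{e_{n+1}-e_n}=\sum_{k=0}^m(\delta_{k,n}-\delta_{k,n+1})=\delta_{mn}.\qedhere
\]
\end{proof}

Formula \eqref{even} is also the factorization of the skew-Christoffel kernel noted in \cite{MGT}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main},
\[
\sum_{k=0}^n\frac{q_{2k+1}(z)q_{2k}(\lambda)-q_{2k+1}(\lambda)q_{2k}(z)}{r_k}
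=(z-\lambda)\,\frac{q_{2n}(\lambda)\,q_{2n}^*(z)}{r_n}.
\]
\end{corollary}

For the later sections we record two consequences of \eqref{sop}. Let $\Pi_m$ be the space of polynomials of degree at most $m$, with $\Pi_{-1}=0$. First, the form is nondegenerate on $\Pi_{2n-1}$. Second, if $q_{2n+1}=z^{2n+1}+\kappa z^{2n}+\cdots$, then expanding $h=az^{2n+1}+bz^{2n}+\cdots$ in SOPs gives
\begin{equation}\label{pair}
\ip{q_{2n}}{h}=r_na,\qquad \ip{q_{2n+1}}{h}=-r_n(b-\kappa a).
\end{equation}
It follows that $q_{2n}$ and $r_n$ are unique, and that $q_{2n+1}$ is determined by $\kappa$.

\begin{remark}\label{nec}
The hypothesis on $\lambda$ is necessary for $\ip{\cdot}{\cdot}^*$ to have SOPs. If $q_{2n}(\lambda)=0$, then by \eqref{pair} the nonzero polynomial $q_{2n}/z_\lambda\in\Pi_{2n-1}$ is $*$-orthogonal to $\Pi_{2n-1}$.
\end{remark}

\section{The discrete integrable system in $2+1$ dimension}\label{s3}

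In this section, we combine two transformations. Let $\lambda\ne\mu$, and let $\ip{\cdot}{\cdot}^{s,t}$ be skew-inner products, each having SOPs $q_n^{s,t}$, such that
\[
\ip fg^{s+1,t}=\ip{z_\mu f}{z_\mu g}^{s,t},\qquad \ip fg^{s,t+1}=\ip{z_\lambda f}{z_\lambda g}^{s,t}.
\]
We suppress the site $(s,t)$, and mark $(s+1,t)$, $(s,t+1)$ and $(s+1,t+1)$ by the superscripts $\mu$, $\lambda$ and $\mu\lambda$. Put
\[
\tau_n=r_0r_1\cdots r_{n-1},\qquad \tau_0=1,\qquad\tau_{-1}=0.
\]
This is the Pfaffian of the moment matrix $(\ip{z^i}{z^j})_{0\le i,j<2n}$, because a unitriangular change of basis preserves Pfaffians. By Remark~\ref{nec}, Theorem~\ref{main} applies at every step, and \eqref{norm} telescopes to
\begin{equation}\label{tau}
\tau_n^\mu=\tau_n\,q_{2n}(\mu),\qquad \tau_n^\lambda=\tau_n\,q_{2n}(\lambda).
\end{equation}
All the linear relations below will come from the following criterion.

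\begin{lemma}\label{test}
If $g\in\Pi_{2n+1}$ vanishes at $\mu$ and $\lambda$ and is orthogonal to $U_n=z_\mu z_\lambda\Pi_{2n-1}$, then $g=0$.
\end{lemma}

\begin{proof}
The quotient $g/(z_\mu z_\lambda)$ lies in $\Pi_{2n-1}$ and is orthogonal to $\Pi_{2n-1}$ for $\ip{\cdot}{\cdot}^{\mu\lambda}$, which is nondegenerate there.
\end{proof}

\begin{theorem}[{\cite[Theorem~3]{MGT}}]\label{lax}
Put $P_n=q_{2n}$, $P_n^\mu=z_\mu q_{2n}^\mu$, $P_n^\lambda=z_\lambda q_{2n}^\lambda$ and $P_n^{\mu\lambda}=z_\mu z_\lambda q_{2n}^{\mu\lambda}$. For $n\ge0$,
\begin{equation}\label{laxpair}
P_n^\lambda-P_n^\mu=A_nP_{n-1}^{\mu\lambda}-B_nP_n,\qquad
P_n^{\mu\lambda}-P_{n+1}=C_nP_n^\lambda-D_nP_n^\mu,
\end{equation}
where
\begin{equation}\label{coef}
\begin{aligned}
A_n&=(\lambda-\mu)\frac{\tau_{n+1}\tau_{n-1}^{\mu\lambda}}{\tau_n^\mu\tau_n^\lambda},&\qquad
B_n&=(\lambda-\mu)\frac{\tau_n\tau_n^{\mu\lambda}}{\tau_n^\mu\tau_n^\lambda},\\
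C_n&=\frac1{\lambda-\mu}\,\frac{\tau_{n+1}^\mu\tau_n^\lambda}{\tau_{n+1}\tau_n^{\mu\lambda}},&
D_n&=\frac1{\lambda-\mu}\,\frac{\tau_{n+1}^\lambda\tau_n^\mu}{\tau_{n+1}\tau_n^{\mu\lambda}}.
\end{aligned}
\end{equation}
\end{theorem}

\begin{proof}
Let $g$ be the left side minus the right side of either relation. Then $g\in\Pi_{2n+1}$. By \eqref{tau}, $P_n(\mu)=\tau_n^\mu/\tau_n$ and $P_n^\lambda(\mu)=(\mu-\lambda)\tau_n^{\mu\lambda}/\tau_n^\lambda$. Hence
\begin{equation}\label{val}
(P_n^\lambda+B_nP_n)(\mu)=0,\qquad (P_{n+1}+C_nP_n^\lambda)(\mu)=0,
\end{equation}
that is, $g(\mu)=0$. Exchanging $(s,\mu)$ with $(t,\lambda)$ sends $(A,B,C,D)$ to $(-A,-B,-D,-C)$ and $g$ to $\pm g$, so $g(\lambda)=0$ too. For $n=0$ we are done, since $U_0=0$.

Let $n\ge1$ and $h=az^{2n+1}+\dots\in U_n$. Applying \eqref{pair} at the four sites, we find that $h$ is orthogonal to $P_n^\mu$, $P_n^\lambda$, $P_n^{\mu\lambda}$ and $P_{n+1}$, while
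\begin{equation}\label{pairP}
\ip{P_n}{h}=r_na,\qquad \ip{P_{n-1}^{\mu\lambda}}{h}=r_{n-1}^{\mu\lambda}a .
\end{equation}
Since $A_nr_{n-1}^{\mu\lambda}=B_nr_n$ by \eqref{coef}, we get $\ip gh=0$. Lemma~\ref{test} gives $g=0$.
\end{proof}

In \cite[Theorem~3]{MGT} the coefficients are printed with $\mu-\lambda$ in place of $\lambda-\mu$. The case $n=0$, which reads $z_\lambda-z_\mu=-B_0$, fixes the sign.

We next check that these coefficients solve the nonlinear system obtained in \cite{MGT} as the compatibility condition of \eqref{laxpair}. Put $\kappa=s\mu+t\lambda$, and define $u_n=u_n^{s,t}$ by
\[
q_{2n}=z^{2n}+(\kappa-u_n)z^{2n-1}+\cdots,\qquad u_0=\kappa .
\]
The factors $z_\mu$ and $z_\lambda$ cancel the shifts of $\kappa$. So for each of the four superscripts $\bullet$, the second coefficient of $P_n^\bullet$ is $\kappa-u_n^\bullet$. Comparing the coefficients of $z^{2n}$ and of $z^{2n+1}$ in the two relations \eqref{laxpair} gives
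\begin{equation}\label{pot}
A_n-B_n=u_n^\mu-u_n^\lambda,\qquad C_n-D_n=u_{n+1}-u_n^{\mu\lambda}.
\end{equation}

\begin{corollary}\label{sys}
The coefficients \eqref{coef} satisfy
\begin{equation}\label{system}
\begin{gathered}
A_n^{\mu\lambda}-A_{n+1}+B_{n+1}-B_n^{\mu\lambda}=C_n^\lambda-C_n^\mu+D_n^\mu-D_n^\lambda,\\
A_n^\mu C_{n-1}^\mu=C_nA_n,\qquad A_n^\lambda D_{n-1}^\lambda=D_nA_n\qquad(n\ge1),\\
B_n^\mu D_n^\mu=D_nB_{n+1},\qquad B_n^\lambda C_n^\lambda=C_nB_{n+1}.
\end{gathered}
\end{equation}
\end{corollary}

\begin{proof}
By \eqref{pot}, both sides of the first equation equal $u_n^{s+2,t+1}-u_n^{s+1,t+2}-u_{n+1}^\mu+u_{n+1}^\lambda$. By \eqref{coef},
\[
A_n^\mu C_{n-1}^\mu=\frac{\tau_{n+1}^\mu\tau_{n-1}^{\mu\lambda}}{\tau_n^\mu\tau_n^{\mu\lambda}}=C_nA_n,\qquad
B_n^\mu D_n^\mu=\frac{\tau_n^\mu\tau_{n+1}^{\mu\lambda}}{\tau_{n+1}^\mu\tau_n^{\mu\lambda}}=D_nB_{n+1}.
\]
The remaining two equations follow by symmetry.
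\end{proof}

\begin{remark}
The bordered Pfaffians of \cite[Theorem~2]{MGT} were not needed, but they can be recovered by performing the row operations of that paper all at once. Let $\Pf(i,j)=\ip{z^i}{z^j}$, $\Pf(i,x_l)=x_l^i$, $\Pf(x_l,x_m)=0$ and $w=(z-x_1)\cdots(z-x_k)$. In the unitriangular basis $1,\dots,z^{k-1},w,\dots,z^{2n-1}w$, the labels $x_l$ pair only with the first $k$ elements. Therefore
\[
\Pf(0,\dots,2n+k-1,x_1,\dots,x_k)=\prod_{l<m}(x_l-x_m)\cdot\Pf\big(\ip{z^iw}{z^jw}\big)_{0\le i,j<2n}.
\]
Formula \eqref{tau} is polynomial in the point of the transformation, so it holds at every point $x$. Taking $k=1,2,3$, we get $\tau_nq_{2n}(x)=\Pf(0,\dots,2n,x)$ and
\[
q_{2n}^\mu(x)=\frac{\Pf(0,\dots,2n+1,\mu,x)}{(\mu-x)\,\Pf(0,\dots,2n,\mu)},\qquad
q_{2n}^{\mu\lambda}(x)=\frac{\Pf(0,\dots,2n+2,\mu,\lambda,x)}{(x-\mu)(x-\lambda)\,\Pf(0,\dots,2n+1,\mu,\lambda)},
\]
and likewise for $q_{2n}^\lambda$. The factor $\mu-x$ is printed with the opposite sign in \cite{MGT}.
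\end{remark}

\section{The $2\times2$ matrix form}\label{s4}

The previous section involved only the even SOPs. We now show that the same criterion handles the odd ones. Normalize them at each site by
\[
q_{2n+1}=z^{2n+1}+\kappa z^{2n}+\cdots,\qquad \kappa=s\mu+t\lambda,
\]
and put $Q_n=q_{2n+1}$, $Q_n^\mu=z_\mu q_{2n+1}^\mu$, $Q_n^\lambda=z_\lambda q_{2n+1}^\lambda$ and $Q_n^{\mu\lambda}=z_\mu z_\lambda q_{2n+1}^{\mu\lambda}$. All four have second coefficient $\kappa$.

\begin{theorem}\label{ext}
For $n\ge0$,
\begin{subequations}\label{four}
\begin{align}
Q_n^\lambda-Q_n^\mu&=u_{n+1}A_nP_{n-1}^{\mu\lambda}-u_n^{\mu\lambda}B_nP_n,\label{fa}\\
u_n^\mu P_n^\lambda-u_n^\lambda P_n^\mu&=A_nQ_{n-1}^{\mu\lambda}-B_nQ_n,\label{fb}\\
u_{n+1}P_n^{\mu\lambda}-u_n^{\mu\lambda}P_{n+1}&=C_nQ_n^\lambda-D_nQ_n^\mu,\label{fc}\\
Q_n^{\mu\lambda}-Q_{n+1}&=u_{n+1}^\mu C_nP_n^\lambda-u_{n+1}^\lambda D_nP_n^\mu.\label{fd}
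\end{align}
\end{subequations}
\end{theorem}

\begin{proof}
Let $g$ be the left side minus the right side of one of the relations. Then $g\in\Pi_{2n+1}$: for \eqref{fc} use \eqref{pot}, and for \eqref{fa} and \eqref{fd} use the common second coefficient of the $Q$'s.

By \eqref{even}, $P_n^\mu\equiv Q_n-\frac{Q_n(\mu)}{P_n(\mu)}P_n$ modulo $\Pi_{2n-1}$. The coefficient of $z^{2n}$ gives $Q_n(\mu)=u_n^\mu P_n(\mu)$. The same fact at $(s,t+1)$ gives $Q_n^\lambda(\mu)=u_n^{\mu\lambda}P_n^\lambda(\mu)$. Hence in each case $g(\mu)$ is a multiple of one of the two expressions in \eqref{val}, and so is zero. By symmetry, $g(\lambda)=0$.

Let $n\ge1$ and $h=az^{2n+1}+bz^{2n}+\dots\in U_n$. By \eqref{pair}, $h$ is orthogonal to $Q_n^{\mu\lambda}$ and $Q_{n+1}$, and
\begin{gather*}
\ip{Q_n^\mu}{h}=-r_n^\mu a,\qquad \ip{Q_n^\lambda}{h}=-r_n^\lambda a,\\
\ip{Q_n}{h}=-r_n(b-\kappa a),\qquad \ip{Q_{n-1}^{\mu\lambda}}{h}=-r_{n-1}^{\mu\lambda}(b-\kappa a).
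\end{gather*}
With \eqref{pairP}, \eqref{pot} and $A_nr_{n-1}^{\mu\lambda}=B_nr_n$, the four values of $\ip gh$ are
\[
a\big(r_n^\mu-r_n^\lambda-(C_n-D_n)B_nr_n\big),\qquad 0,\qquad a\big(C_nr_n^\lambda-D_nr_n^\mu\big),\qquad 0 .
\]
They all vanish, because \eqref{coef} gives $r_n^\mu=B_nC_nr_n$ and $r_n^\lambda=B_nD_nr_n$. Lemma~\ref{test} gives $g=0$.
\end{proof}

To compare with \cite{MGT}, put $\sigma_n=u_n\tau_n$, $\hat\tau_n=\tau_nq_{2n}$ and $\hat\sigma_n=\tau_nq_{2n+1}$. By \cite{AHM}, the even SOP is $\Pf(0,\dots,2n,z)/\tau_n$, and the odd SOP without a $z^{2n}$ term is $\Pf(0,\dots,2n-1,2n+1,z)/\tau_n$. Hence $\sigma_n$, $\hat\tau_n$ and $\hat\sigma_n$ are the functions so denoted in \cite{MGT}. With denominators cleared, \eqref{laxpair} is the discrete coupled KP equation \cite{GNT}, and \eqref{four} is its extension in \cite[Section~4]{MGT}.

For $X=A,B,C,D$, let $\mathbf X_n$ be the antidiagonal $2\times2$ matrix built from \eqref{coef} as follows. Its upper right entry is $X_n$ with $\sigma$ in place of $\tau$ in the denominator. Its lower left entry is $X_n$ with $\sigma$ in place of $\tau$ in the numerator. We set $\mathbf A_0=0$.

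\begin{corollary}
Wherever the $\sigma$'s involved are nonzero, $\Phi_n=(q_{2n}/u_n,\;q_{2n+1})^T$ satisfies
\begin{align*}
z_\lambda\Phi_n^\lambda-z_\mu\Phi_n^\mu&=z_\mu z_\lambda\mathbf A_n\Phi_{n-1}^{\mu\lambda}-\mathbf B_n\Phi_n,\\
z_\mu z_\lambda\Phi_n^{\mu\lambda}-\Phi_{n+1}&=z_\lambda\mathbf C_n\Phi_n^\lambda-z_\mu\mathbf D_n\Phi_n^\mu,
\end{align*}
and the four matrices satisfy \eqref{system}, with the factors in the order written there.
\end{corollary}

\begin{proof}
The upper components are \eqref{fb} divided by $u_n^\mu u_n^\lambda$ and \eqref{fc} divided by $u_{n+1}u_n^{\mu\lambda}$. The lower components are \eqref{fa} and \eqref{fd}.

For the first equation of \eqref{system}, it suffices to show that \eqref{pot} holds for each nonzero entry, with a suitable function in place of $u_n$. For the upper right entries, the same two divisions show that $-1/u_n$ works. For the lower left entries, let $y_n$ be the coefficient of $z^{s+t+2n-2}$ in the expansion of $z_\mu^sz_\lambda^tq_{2n+1}$ at infinity. Multiply \eqref{fa} and \eqref{fd} by $z_\mu^sz_\lambda^t$, and compare the coefficients of $z^{s+t+2n-1}$ and $z^{s+t+2n}$ respectively. This shows that $y_n$ works.

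The products are diagonal. Their upper entries are the fractions displayed in the proof of Corollary~\ref{sys}, with $\sigma^{\mu\lambda}$ in place of $\tau^{\mu\lambda}$. Their lower entries are the same fractions with $\sigma^\mu$ in place of $\tau^\mu$. The remaining two equations follow by symmetry.
\end{proof}

The multiplicative matrix equations printed in \cite{MGT} differ from these in the order of the factors and in a few symbols.

\section{Concluding remarks}\label{s5}

We have proved the skew-Christoffel transformation by writing it as the pair \eqref{sbp} of partial sums and differences. This form explains why the odd formula has two terms while the even formula is non-local: the dual basis to the differences $e_{n+1}-e_n$ consists of partial sums. Taking differences in the first formula of \eqref{sbp} removes the sum and gives
\[
z_\lambda\left(\frac{q_{2n}(\lambda)}{r_n}\,q_{2n}^*-\frac{q_{2n-2}(\lambda)}{r_{n-1}}\,q_{2n-2}^*\right)=f_n\qquad(n\ge1),
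\]
which at $\lambda=0$ is the first local relation of Li and Yu \cite{LY}.

In $2+1$ dimension, all six contiguous relations follow from Theorem~\ref{main} and Lemma~\ref{test}, and Pfaffians serve only to identify the result with the known $\tau$-functions. It would be interesting to know whether the partial-skew-orthogonal polynomials of \cite{CHHL,LY} admit a similar treatment.

\end{document}
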